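\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sI}{\mathsf I}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\xrightarrow{\mathcal L}}

\title{Optimal rates and efficiency in drift estimation for discretely observed i.i.d.\ diffusions under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We estimate a drift parameter from $N$ independent scalar diffusions, each observed at $n$ dates, when every pair of consecutive observations is released through an $\alpha$-locally differentially private channel. Amorino, Gloter and Halconruy obtained the rate $\sqrt{N\alpha^2}$ up to diverging factors, under conditions linking $N$ and $n$, and suggested that it could be optimal. We prove that the minimax rate is $\sqrt{N\min(1,n\alpha^2)}$, with no such condition. It is attained by an asymptotically normal estimator that is non-interactive, reads one date per message and does not use the initial law. The non-private variance is attainable if and only if $n\alpha^2\to\infty$. For a known initial law we also find the exact asymptotic minimax constant when $n\alpha^2\to0$, where it is explicit, and when $n\alpha^2$ has a finite positive limit, where it is the value of a filtering problem. The privacy levels may vary in time.
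\end{abstract}

\tableofcontents

\section{Introduction}

Clinical monitoring and mobility studies produce one sensitive trajectory per person. Under local differential privacy (LDP), each record is randomized before it leaves its holder, and the statistician sees only the randomized messages. The idea goes back to randomized response \cite{Warner}.

For independent records, the cost of this constraint is well understood. Minimax rates were found in \cite{DJW} and bounds on the Fisher information in \cite{BCO}. Duchi and Ruan \cite{DR} showed that the $L^1$ norm of the score governs the local risk. Steinberger \cite{St} constructed efficient two-step procedures, and the optimal mechanisms at high privacy were identified in \cite{KS,AGfact}. Less is known for dependent records. When the components of a vector or a time series are privatized separately, learning their dependence can be much more expensive than learning their marginal laws \cite{AGcldp,IR}.

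Amorino, Gloter and Halconruy \cite{AGH} introduced the corresponding problem for diffusions. There are $N$ independent copies of
\[
dX_t=b(\theta,X_t)\,dt+\sigma(X_t)\,dW_t,\qquad t\in[0,T],
\]
and at each date $t_j=jT/n$ every individual releases an $\alpha_j$-private view of $(X_{t_{j-1}},X_{t_j})$. Suppose for now that $\alpha_j=\alpha$. Their procedure adds Laplace noise to the Euler contrast on a grid of $L_n\to\infty$ parameter values and interpolates by splines. Their main theorems give asymptotic normality at the rate
\begin{equation}\label{eq:old}
\frac{\sqrt{N\alpha^2}}{L_n^2\log n}\qquad\text{if }\alpha\ll L_n^2\log n,
\end{equation}
and at the rate $\sqrt N$ if $\alpha\gg L_n^2\log n\sqrt{\log L_n}$. In both cases the squared rate must be $o(n)$. For drifts polynomial in $\theta$ they remove $L_n$, and they suggest that the resulting rate could be optimal up to the logarithm. They leave rate optimality as an open problem. We know of no later work that improves these rates or proves a private lower bound in this model.

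We solve this problem. The minimax rate is
\[
\sqrt{N\min(1,n\alpha^2)}.
\]
For $\alpha\le n^{-1/2}$ this exceeds the suggested rate by a factor $\sqrt n$. Privacy is asymptotically free exactly when $n\alpha^2\to\infty$, and in particular for every fixed $\alpha>0$. These results hold in the non-interactive setting of \cite{AGH}, with unknown initial law and no condition on the discretization step relative to $N$.

We then determine the constants, for a known initial law. Let $S$ be the score of a continuously observed path. The optimal asymptotic variance is the inverse of $N$ times
\[
\begin{cases}
\displaystyle\frac{n\alpha^2}{4T}\int_0^T\big(\E|\E[S\mid X_t]|\big)^2dt&\text{if }n\alpha^2\to0,\\[8pt]
\sup_{|h|\le1}\E\big[\E[S\mid Y^h]^2\big]&\text{if }n\alpha^2/4\to\lambda\in(0,\infty),\\[4pt]
\E S^2&\text{if }n\alpha^2\to\infty.
\end{cases}
\]
Here $Y^h$ is the observation of $h(t,X_t)$ in Gaussian white noise of intensity $T/\lambda$.

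The gain has a simple source. An increment of $X$ carries information of order $1/n$ about $\theta$, so $n$ privatized increments carry information of order $\alpha^2$. A position $X_t$ carries information of order one. Successive positions are nearly redundant, but their privacy noises are independent and average out. In dimension one, moreover, the marginal laws identify the drift. We therefore privatize positions and average the messages over time windows.

Several ingredients come from earlier work. Our estimating equations are martingale estimating functions \cite{BS}, combined with local averaging as in \cite{JLMPV}. Identification from marginal laws is studied in the literature on population snapshots; see \cite{Guan} and its references. The contraction coefficient $\tanh^2(\alpha/2)$ is due to Asoodeh and Zhang \cite{AZ}, and its product form for repeated channels follows the pattern of \cite{PW}. The use of the van Trees inequality under LDP follows \cite{BCO}. Our two-round scheme follows \cite{St}, and our first constant is a time integral of the single-message constant of \cite{KS,AGfact}. The Gaussian limit behind the second constant is related to the central limit theorem for composition in \cite{DRS}.

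Section \ref{s:frame} describes the model and the privacy constraint. Section \ref{s:results} gives the procedures and the theorems, which Section \ref{s:concl} discusses. Appendix \ref{s:prelim} states the tools, and Appendices \ref{s:main} and \ref{s:tools} prove the theorems and the tools, respectively.

\section{Mathematical framework}\label{s:frame}

\subsection{Setting and assumptions}

Fix $T>0$ and $\Theta=[0,1]$. Under $\P_{\theta,\nu}$, the processes $X^1,\dots,X^N$ are independent copies of the real diffusion
\[
X_t=X_0+\int_0^tb(\theta,X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\qquad X_0\sim\nu,
\]
with $X_0$ independent of $W$. The functions $b$ and $\sigma$ are known. We drop $\nu$, $\theta$ and the index $i$ when they are clear. We write $(\cF_t)$ for the filtration of $X$, $P_t^\theta$ for its semigroup, $\mu_t$ for the law of $X_t$, and $\dot b=\partial_\theta b$.

\begin{ass}[Regularity]\label{a:reg}
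The functions $b(\theta,\cdot)$ and $\sigma$ are Lipschitz, uniformly in $\theta$, and $\inf\sigma^2>0$. For each $k\ge0$, $\partial_\theta^kb$ is bounded.
\end{ass}

\begin{ass}[Identifiability]\label{a:id}
For $\theta\ne\vartheta$, the functions $b(\theta,\cdot)$ and $b(\vartheta,\cdot)$ differ. For each $\theta$, $\dot b(\theta,\cdot)$ is not identically zero.
\end{ass}

Both assumptions hold throughout. Since $\mu_t$ has a positive density for $t>0$, they are Assumptions 1--5 of \cite{AGH}, imposed at every parameter value. The score process, the score and the non-private information are
\[
S_t=\int_0^t\frac{\dot b(\theta,X_s)}{\sigma(X_s)}\,dW_s,\qquad S=S_T,\qquad\Sigma(\theta)=\E_\theta S^2.
\]
The function $\Sigma$ is continuous and positive.

We put $\Delta_n=T/n$ and $t_j=j\Delta_n$. In asymptotic statements $N,n\to\infty$ at arbitrary relative speeds, and the privacy levels may depend on both. Intervals always have positive length. The constants $c,C,C_p$ are positive and do not depend on $N$, $n$, $\theta$ or the privacy levels.

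\subsection{Problem formulation}

\subsubsection{Mechanisms and protocols}

Let $\bm\alpha=(\alpha_1,\dots,\alpha_n)\in[0,\infty)^n$ and $\xi_j=(X_{t_{j-1}},X_{t_j})$. A Markov kernel $Q_j$ from $\R^2$ to a Polish space is \emph{$\alpha_j$-private} if
\[
Q_j(A\mid\xi)\le e^{\alpha_j}Q_j(A\mid\xi')\qquad\text{for all }A,\ \xi,\ \xi'.
\]
A \emph{mechanism} is a family $(Q_1,\dots,Q_n)$ of such kernels. Applied to a path, it produces $Z=(Z_1,\dots,Z_n)$, where the $Z_j\sim Q_j(\cdot\mid\xi_j)$ are independent given the path. It is \emph{single-date} if each $Q_j$ depends on $X_{t_j}$ only. We consider three increasing classes of protocols.
\begin{itemize}
\item \emph{Non-interactive}: each individual applies a mechanism fixed in advance. The setting of \cite{AGH} is the case where all individuals use the same mechanism.
\item \emph{Sequential}: the mechanism of individual $i$ may depend on $Z^1,\dots,Z^{i-1}$.
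\item \emph{Interactive}: the $Nn$ messages are released in any fixed order, and the $\alpha_j$-private kernel applied to $\xi_j^i$ may depend on all earlier messages.
\end{itemize}
The Fisher information of a randomized observation $Z$ of one path is
\begin{equation}\label{eq:var}
\cI_\theta(Z)=\E_\theta\big[\E_\theta[S\mid Z]^2\big]=\sup_\psi\E_\theta\big[2S\psi(Z)-\psi(Z)^2\big].
\end{equation}
Let $\cI_n^*(\theta)$ be its supremum over all mechanisms.

\subsubsection{The privacy budget}

The levels enter our results through
\[
\tau_j=\tanh\frac{\alpha_j}2,\qquad\Lambda_n=\sum_{j=1}^n\tau_j^2\delta_{t_j},\qquad\lambda_n=\sum_{j=1}^n\tau_j^2,\qquad a_n=1\wedge\lambda_n,
\]
and $\kappa_n=1-\prod_j(1-\tau_j^2)\le a_n$. Note that $(e^{\alpha_j}-1)/2=\tau_j/(1-\tau_j)$. For equal levels, $a_n\asymp1\wedge n\alpha^2$.

\begin{ass}[Spread of the budget]\label{a:spread}
There is an interval $I_0\subset[0,T]$ such that $\liminf\Lambda_n(I)/a_n>0$ for every interval $I\subset I_0$.
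\end{ass}

This assumption is used only where stated. It is weaker than the condition $\max_j\alpha_j/\min_j\alpha_j=O(1)$ of \cite{AGH}.

\section{Statistical procedure and main results}\label{s:results}

\subsection{Privatization mechanism and estimation procedure}\label{s:mech}

\paragraph{Releasing a function of $\theta$ with one bit.}
Let $g(\theta,x)$ be of class $C^4$ in $\theta$. For $u\in[0,5]$, set
\[
\big(e_u(\theta),\,c_ug(x)\big)=
\begin{cases}
\big((\theta-u)_+^3/6,\ \partial_\theta^4g(u,x)\big),&0\le u\le1,\\
\big(\theta^k/k!,\ \partial_\theta^kg(0,x)\big),&k+1<u\le k+2,\quad k=0,\dots,3.
\end{cases}
\]
Taylor's formula reads $g(\theta,x)=\int_0^5e_u(\theta)\,c_ug(x)\,du$. Sampling this integral replaces the grid and the splines, and creates no bias.

For each \emph{task} $l\ge0$ we specify below functions $g_{l,j}(\theta,x)$, $1\le j\le n$. Let $B_l=1\vee\max_j\max_{k\le4}\|\partial_\theta^kg_{l,j}\|_\infty$. At date $t_j$ the individual independently draws $U_j$ uniformly on $[0,5]$ and $L_j$ with $\P(L_j=l)=2^{-l-1}$. The message is
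\begin{equation}\label{eq:mech}
Z_j=(L_j,U_j,\varepsilon_j),\qquad
\P(\varepsilon_j=\pm1\mid X,\,L_j=l,\,U_j=u)=\frac12\Big(1\pm\tau_j\frac{c_ug_{l,j}(X_{t_j})}{B_l}\Big).
\end{equation}
For $\tau_j>0$, define $\widehat g_{l,j}(\theta)=5\cdot2^{l+1}B_l\mathbf 1_{\{L_j=l\}}e_{U_j}(\theta)\varepsilon_j/\tau_j$.

\begin{lemma}
The message $Z_j$ is $\alpha_j$-private, and $\E[\widehat g_{l,j}(\theta)\mid X]=g_{l,j}(\theta,X_{t_j})$ for all $\theta$.
\end{lemma}

\begin{proof}
The pair $(L_j,U_j)$ is independent of the data, and the ratio of two probabilities in \eqref{eq:mech} is at most $(1+\tau_j)/(1-\tau_j)=e^{\alpha_j}$. The second claim is Taylor's formula.
\end{proof}

For an interval $I$ with $\Lambda_n(I)>0$, let $\gamma_I=\Lambda_n(\cdot\cap I)/\Lambda_n(I)$ and
\[
A_{l,I}(\theta)=\sum_j\gamma_I(\{t_j\})\,g_{l,j}(\theta,X_{t_j}),\qquad
\widehat A_{l,I}(\theta)=\sum_j\gamma_I(\{t_j\})\,\widehat g_{l,j}(\theta).
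\]
Terms of zero weight are omitted. If $I$ lies to the left of $I'$ and $\phi$ is bounded, we say that task $l$ \emph{uses} $(\phi,I,I')$ when
\[
g_{l,j}(\theta,x)=\int P^\theta_{t-t_j}\phi(x)\,\gamma_{I'}(dt)\quad(t_j\in I),\qquad
g_{l,j}(\theta,x)=\phi(x)\quad(t_j\in I').
\]
In that case
\begin{equation}\label{eq:mart}
A_{l,I'}(\theta)-A_{l,I}(\theta)=\iint\big(\phi(X_t)-P^\theta_{t-s}\phi(X_s)\big)\,\gamma_I(ds)\,\gamma_{I'}(dt).
\end{equation}
Under $\P_{\theta,\nu}$ this variable has mean zero given $\cF_{\inf I}$, for every $\nu$ and $n$. Any $g_{l,j}$ not specified below is zero.

\paragraph{A rate-optimal estimator.}
Fix $\varphi\in C_c^\infty(\R)$ with $0\le\varphi\le1=\varphi(0)$. Let $\Phi$ be the set of functions $\varphi((\cdot-q)/r)$ with $q$ and $r>0$ rational. Enumerate as $(\phi_l,I_l,I_l')_{l\ge1}$ all triples with $\phi_l\in\Phi$ and with closed intervals $I_l,I_l'\subset[0,T]$ that have rational endpoints and satisfy $\max I_l<\min I_l'$.

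Put $a_{n,l}=1\wedge\Lambda_n(I_l)\wedge\Lambda_n(I_l')$. If $a_{n,l}>0$, task $l$ uses the $l$-th triple, and we set $\widehat D_l=\widehat A_{l,I_l'}-\widehat A_{l,I_l}$. Otherwise $\widehat D_l=0$. Define
\begin{equation}\label{eq:est1}
\widehat G^i(\theta)=\big(4^{-l}\sqrt{a_{n,l}}\,\widehat D_l^i(\theta)\big)_{l\ge1},\qquad
\widehat G=\frac1N\sum_{i=1}^N\widehat G^i,\qquad
\widetilde\theta=\operatorname*{argmin}_{\theta\in\Theta}\|\widehat G(\theta)\|_{\ell^2},
\end{equation}
taking the smallest minimizer. Only finitely many coordinates of $\widehat G$ are nonzero.

\paragraph{A one-step correction.}
Let $m$ be the largest integer in $[2,\log N]$ such that each of the $m^3$ cells $(r\eta,(r+1)\eta]$, with $\eta=T/m^3$, has $\Lambda_n$-mass at least $m^8$. If there is none, task $0$ is void and $\widehat\theta=\widetilde\theta$. Otherwise put $s_k=kT/m$ and, for $0\le k<m$,
\[
I_k^0=(s_k,s_k+\eta],\qquad I_k^1=(s_k+\eta,s_k+2\eta],\qquad I_k^2=(s_{k+1}-\eta,s_{k+1}].
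\]
These cells are disjoint. Task $0$ takes $g_{0,j}=\dot b/\sigma^2$ for $t_j\in I_k^0$, and uses $(\phi_0,I_k^1,I_k^2)$ with $\phi_0(x)=(-m)\vee(x\wedge m)$. Set
\begin{equation}\label{eq:est2}
\widehat\Psi=\sum_{k=0}^{m-1}\widehat A_{0,I_k^0}\big(\widehat A_{0,I_k^2}-\widehat A_{0,I_k^1}\big),\qquad
\overline\Psi=\frac1N\sum_{i=1}^N\widehat\Psi^i,\qquad
\widehat\theta=\widetilde\theta+\frac{\overline\Psi(\widetilde\theta)}{\max\{-\overline\Psi{}'(\widetilde\theta),\,1/m\}}.
\end{equation}
All individuals use the same single-date mechanism. Neither this mechanism nor the two estimators depend on $\nu$.

\subsection{Main results: optimal rate, asymptotic normality and efficiency}

\begin{thm}[Optimal rate]\label{t:rate}
\begin{enumerate}[label=(\roman*)]
\item For all $N,n,\bm\alpha,\nu$, every interval $\Theta_0\subset\Theta$, every interactive protocol and every estimator $\bar\theta$,
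\[
\sup_{\theta\in\Theta_0}\E_{\theta,\nu}(\bar\theta-\theta)^2\ge\Big(N\kappa_n\sup_{\Theta_0}\Sigma+4\pi^2|\Theta_0|^{-2}\Big)^{-1}.
\]
\item Let $\cV$ be a tight set of initial laws and $I_0\subset[0,T]$ an interval. There are intervals $I,I'\subset I_0$ such that, for all $p\ge2$ and all $N,n,\bm\alpha$,
\[
\sup_{\theta\in\Theta,\ \nu\in\cV}\E_{\theta,\nu}|\widetilde\theta-\theta|^p\le C_p\big(N\min\{1,\Lambda_n(I),\Lambda_n(I')\}\big)^{-p/2}.
\]
\item Suppose that Assumption \ref{a:spread} holds and $Na_n\to\infty$. For each $\theta\in(0,1)$ and each $\nu$, there is a deterministic sequence $\omega_n$, bounded away from $0$ and $\infty$, such that
\[
\sqrt{Na_n/\omega_n}\,(\widetilde\theta-\theta)\law\cN(0,1)\qquad\text{under }\P_{\theta,\nu}.
\]
\end{enumerate}
\end{thm}

\begin{thm}[Efficiency with negligible privacy]\label{t:negl}
Suppose that $\nu$ has moments of all orders, as in \cite{AGH}, and that $\Lambda_n(I)\to\infty$ for every interval $I\subset[0,T]$. Then $N\Sigma(\theta)\E_\theta(\widehat\theta-\theta)^2\to1$ uniformly on $\Theta$, and
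\[
\sqrt N(\widehat\theta-\theta)\law\cN\big(0,\Sigma(\theta)^{-1}\big)\qquad\text{for every }\theta\in\Theta.
\]
\end{thm}

\begin{cor}[Equal levels]\label{c:equal}
Let $\alpha_j=\alpha>0$, and let $\cV$ be tight and nonempty. There is $n_0$ such that, uniformly in $N\ge1$, $n\ge n_0$ and $\alpha$,
\[
\inf\ \sup_{\theta\in\Theta,\ \nu\in\cV}\E_{\theta,\nu}(\bar\theta-\theta)^2\asymp1\wedge\frac1{N(1\wedge n\alpha^2)}.
\]
The infimum is over estimators and over any one of the three classes of protocols. If $\nu$ has moments of all orders, then $\sup_\theta N\Sigma(\theta)\E_\theta(\bar\theta-\theta)^2\to1$ is attainable if and only if $n\alpha^2\to\infty$.
\end{cor}

For unequal levels, the results of \cite{AGH} hold with $\alpha^2$ replaced by $\bar\alpha_2=(n^{-1}\sum_j\alpha_j^{-2})^{-1}$. Since $\tau_j^{-2}\le1+4\alpha_j^{-2}$, the Cauchy--Schwarz inequality gives $\Lambda_n(I)\ge c_In(1\wedge\bar\alpha_2)$ for each interval $I$ and large $n$. Our rate is therefore at least $\sqrt{N(1\wedge n\bar\alpha_2)}$, which is of larger order than \eqref{eq:old} throughout the range of \eqref{eq:old}. Theorem \ref{t:negl} applies as soon as $n\bar\alpha_2\to\infty$.\footnote{Theorem 2 of \cite{AGH} displays the variance $2\Sigma^{-1}$. The limits computed in its proof, $4\Sigma$ for the variance of the gradient and $2\Sigma$ for the curvature, give $\Sigma^{-1}$. We claim no gain from this factor.}

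\medskip
We turn to the exact constants, and now take $\nu$ to be known. Let
\[
d_\theta(t)=\E_\theta\big|\E_\theta[S\mid X_t]\big|=\sup_{|f|\le1}\partial_\theta\E_\theta f(X_t).
\]
We distinguish three regimes, each with a normalization $r_n$ and a constant $J(\theta)$.
\begin{itemize}
\item[(S)] \emph{Significant privacy.} Here $\lambda_n\to0$, $N\lambda_n\to\infty$, and $\Lambda_n/\lambda_n$ converges weakly to a probability $\gamma$ whose support contains an interval. Set
\[
r_n=\lambda_n,\qquad J(\theta)=\int d_\theta(t)^2\,\gamma(dt).
\]
\item[(T)] \emph{Threshold.} Here $\Lambda_n$ converges weakly to a finite atomless measure $\Lambda$ whose support contains an interval. Set
\[
r_n=1,\qquad J(\theta)=\sup_h\cI_\theta(Y^h),\qquad Y_t^h=\int_0^th(s,X_s)\,\Lambda(ds)+\widetilde W_{\Lambda([0,t])}.
\]
The supremum is over measurable $h:[0,T]\times\R\to[-1,1]$, and $\widetilde W$ is a Brownian motion independent of $X$.
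\item[(N)] \emph{Negligible privacy.} The hypotheses of Theorem \ref{t:negl} hold. Set $r_n=1$ and $J=\Sigma$.
\end{itemize}
In each regime $r_n\asymp a_n$, and Assumption \ref{a:spread} holds (by the portmanteau theorem in (S) and (T)). If $\max_j\alpha_j/\min_j\alpha_j=O(1)$ and $\nu$ has all moments, every sequence with $Na_n\to\infty$ has a subsequence in one of the three regimes.

The efficient procedure has two rounds. The first $N_1=\lceil N(Na_n)^{-1/4}\rceil$ individuals produce the estimator \eqref{eq:est1}. Let $\vartheta$ be its value rounded down to a multiple of $1/N$. The other individuals apply a mechanism $Q^\vartheta$, and we set
\begin{equation}\label{eq:est3}
\check\theta=\vartheta+\frac1{(N-N_1)\beta_\vartheta}\sum_{i>N_1}\psi_\vartheta(Z^i),\qquad\beta_\vartheta=\E_\vartheta[S\psi_\vartheta(Z)].
\end{equation}
In regime (S), the messages take values in $\{-1,1\}$ and, with $\operatorname{sign}0=1$,
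\begin{equation}\label{eq:sign}
\E[Z_j\mid X]=\tau_j\operatorname{sign}\E_\vartheta[S\mid X_{t_j}],\qquad
\psi_\vartheta(Z)=\sum_j\tau_jd_\vartheta(t_j)(Z_j-\E_\vartheta Z_j).
\end{equation}
In regimes (T) and (N), $Q^\vartheta$ maximizes $\cI_\vartheta$ among single-date mechanisms up to a factor $1-1/N$, and $\psi_\vartheta(Z)=\E_\vartheta[S\mid Z]$.

\begin{thm}[Exact constants]\label{t:exact}
In each of the regimes (S), (T) and (N), the function $J$ is positive and Lipschitz, and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $\cI_n^*/r_n\to J$ uniformly on $\Theta$. The supremum over single-date mechanisms has the same limit.
\item For every interval $\Theta_0\subset\Theta$, all sequential protocols and all estimators $\bar\theta$,
\[
\liminf\ \sup_{\theta\in\Theta_0}Nr_nJ(\theta)\,\E_\theta(\bar\theta-\theta)^2\ge1.
\]
In regimes (S) and (N) this holds for all interactive protocols.
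\item $Nr_nJ(\theta)\E_\theta(\check\theta-\theta)^2\to1$ uniformly on $\Theta$, and for every $\theta\in\Theta$,
\[
\sqrt{Nr_n}\,(\check\theta-\theta)\law\cN\big(0,J(\theta)^{-1}\big).
\]
\item For every sufficiently short closed interval $\Theta_0$, some non-interactive protocol and estimator satisfy
\[
\limsup\ \sup_{\theta\in\Theta_0}Nr_nJ(\theta)\,\E_\theta(\bar\theta-\theta)^2\le1+C|\Theta_0|.
\]
\end{enumerate}
\end{thm}

By (ii) and (iv), $1/J(\theta)$ is also the exact local asymptotic minimax constant for non-interactive protocols. At the threshold, Lemma \ref{l:contract} below gives $J\le(1-e^{-\Lambda([0,T])})\Sigma$, so there is always a loss.

\subsection{Particular case: Brownian motion with drift}\label{s:example}

Let $b(\theta,x)=\theta$, $\sigma=1$, $X_0=0$ and $\alpha_j=\alpha$. Then $S=W_T$ and $d_\theta(t)^2=2t/\pi$. The mechanism \eqref{eq:sign} is randomized response applied to the sign of $X_{t_j}-\vartheta t_j$. If $n\alpha^2\to0$ and $Nn\alpha^2\to\infty$, then
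\[
\sqrt{Nn\alpha^2}\,(\check\theta-\theta)\law\cN(0,4\pi/T),
\]
and no interactive protocol has a smaller asymptotic minimax risk.

\subsection{Convergence rate under effective privacy constraints}

The whole output of a mechanism is private at level $\sum_j\alpha_j$. When this sum is held at a fixed value $\alpha_{\rm eff}$, the analysis of \cite{AGH} recommends equal levels, needs roughly $n^2\ll N\lesssim n^3$, and gives at best the rate $N^{1/6}$. By Corollary \ref{c:equal}, the optimal rate for equal levels is $\sqrt{N/n}$ whenever $N\gg n$. Unequal levels do better still.

\begin{cor}\label{c:eff}
Let $\cV$ be tight and nonempty, and let $n\ge n_0$. If the levels may be chosen subject to $\sum_j\alpha_j\le\alpha_{\rm eff}$, the minimax quadratic risk over $\Theta\times\cV$ is of order
\[
1\wedge\frac1{N(1\wedge\alpha_{\rm eff}^2)}.
\]
It is attained by $\widetilde\theta$ when $\alpha_{\rm eff}/2$ is spent on each of two suitable dates.
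\end{cor}

\section{Concluding remarks}\label{s:concl}

The table summarizes the results for equal levels.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
&Results of \cite{AGH}&This paper\\
\hline
Rate for $\alpha\le1$&$\sqrt{N\alpha^2}/(L_n^2\log n)$&$\sqrt{N(1\wedge n\alpha^2)}$, optimal\\
Privacy is negligible&if $\alpha\gg L_n^2\log n\sqrt{\log L_n}$&if and only if $\alpha\gg n^{-1/2}$\\
Discretization condition&squared rate $=o(n)$&none\\
Fixed effective privacy&at best $N^{1/6}$&$\sqrt{N/n}$ ($\sqrt N$ with two dates)\\
\hline
\end{tabular}
\end{center}
It was expected in \cite{AGH} that single-date mechanisms would degrade the estimation. They lose nothing in the rate or in the constant. The absence of loss for $n\alpha^2\to\infty$ also shows that the guarantee is weak in that regime: by Lemma \ref{l:noise}, the window averages of a single individual can then be recovered accurately.

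Two questions about constants remain open. We do not determine the constant in regimes (S) and (T) when $\nu$ is unknown, nor the constant in regime (T) for general interactive protocols. Theorem \ref{t:rate} gives the rate in both cases. Finally, Lemma \ref{l:ident} relies on dimension one. In higher dimension, different drifts can produce the same marginal laws.

\appendix

\section{Preliminary results}\label{s:prelim}

The lemmas of this section are proved in Appendix \ref{s:tools}. For a signed measure we write $\|\mu\|=\sup_{|f|\le1}\mu(f)$.

\subsection{The diffusion model}

\begin{lemma}\label{l:model}
\begin{enumerate}[label=(\alph*)]
\item For each $k\ge1$ and $\theta$ there is a $\P_\theta$-centered path functional $S^{(k)}$, with $S^{(1)}=S$, whose moments are bounded uniformly in $\theta$ and $\nu$, and which has the following property. If $F$ is a function of one path and its messages, square integrable under some $\P_\vartheta$, then
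\[
\partial_\theta^k\E_\theta F=\E_\theta[FS^{(k)}].
\]
Moreover $\|F\|_{L^p(\P_\theta)}\le C\|F\|_{L^{2p}(\P_\vartheta)}$ for $p\ge1$.
\item For $t>0$, the law $P_t^\theta(x,\cdot)$ has a positive density, and it is continuous in $(t,x)$ for total variation.
\item $|\dot b(\theta,x)-\dot b(\theta,y)|\le C|x-y|^{1/2}$.
\end{enumerate}
\end{lemma}

By (a), $|\partial_\theta^kP_t^\theta\phi|\le C_k\|\phi\|_\infty$ for $t\le T$. Hence $B_l\le C$ for $l\ge1$, and $B_0\le Cm$.

\begin{lemma}[Identification from two windows]\label{l:ident}
Let $\cV$ be tight and $I_0\subset[0,T]$ an interval. There are closed intervals $I,I'\subset I_0$ with rational endpoints and $\max I<\min I'$, a finite set $\Phi_0\subset\Phi$, and $c>0$ such that
\[
\max_{\phi\in\Phi_0}\Big|\iint\E_{\theta,\nu}\big[\phi(X_t)-P^\vartheta_{t-s}\phi(X_s)\big]\,\gamma(ds)\,\gamma'(dt)\Big|\ge c|\theta-\vartheta|
\]
for all $\theta,\vartheta\in\Theta$, all $\nu\in\cV$, and all probabilities $\gamma$ on $I$ and $\gamma'$ on $I'$.
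\end{lemma}

\subsection{Technical results}

\begin{lemma}\label{l:noise}
If $\Lambda_n(I)>0$ and $p\ge2$, then
\[
\big\|\,\|\widehat A_{l,I}-A_{l,I}\|_{C^2(\Theta)}\big\|_p\le C_p2^lB_l\Lambda_n(I)^{-1/2}.
\]
\end{lemma}

\begin{lemma}[Contraction]\label{l:contract}
Apply an interactive protocol to independent paths with arbitrary laws. Let $\cG_r$ be generated by the first $r$ messages. Let $F$ be a centered, square-integrable function of $X^i$, and put $M_r=\E[F\mid\cG_r]$. Then $M$ changes only at the messages of individual $i$, and for every $r$:
\begin{enumerate}[label=(\alph*)]
\item $\E M_r^2\le\kappa_n\E F^2$;
\item $\|M_r\|_p\le C_p\sqrt{a_n}\,\|F\|_p$ for $p\ge2$;
\item $\displaystyle\E M_r^2\le\sum_{j=1}^n\Big(\frac{\tau_j}{1-\tau_j}\Big)^2\Big(\E\big|\E[F\mid\xi_j^i]\big|+3\sqrt{\kappa_n}\,\|F\|_2\Big)^2$.
\end{enumerate}
\end{lemma}

For an integer $M\ge1$, let $[x]_M=(-M)\vee\big(2^{-M}\lfloor2^Mx\rfloor\wedge M\big)$. The last lemma will let us reduce an arbitrary mechanism to one with a finite input alphabet.

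\begin{lemma}[Averaging]\label{l:average}
In regime (T), fix $\theta$ and put $V_t=[X_t]_M$. Define
\[
\epsilon_M=\limsup_n\ \sup_{|f_1|,\dots,|f_n|\le1}\Big\|\sum_j\tau_j^2\big(f_j(\xi_j)-\E[f_j(\xi_j)\mid V_{t_{j-1}}]\big)\Big\|_2,
\]
where the $f_j$ are measurable. Then $\epsilon_M\to0$ as $M\to\infty$.
\end{lemma}

\section{Proof of main results}\label{s:main}

\subsection{Optimal rate}

\begin{proof}[Proof of Theorem \ref{t:rate}]
\textbf{Part (i).}
Let $\cG$ be generated by all the messages, and put $\bm s=\sum_i\E_\theta[S^i\mid\cG]$. By Lemma \ref{l:contract}, the martingales $\E_\theta[S^i\mid\cG_r]$ change at different steps, so they are orthogonal. Hence
\begin{equation}\label{eq:total}
\mathbf I(\theta):=\E_\theta\bm s^2=\sum_i\E_\theta\big[\E_\theta[S^i\mid\cG]^2\big]\le N\kappa_n\Sigma(\theta).
\end{equation}
We now use the van Trees argument \cite{GL}. After projection we may assume $\bar\theta\in\Theta$. Then $\partial_\theta\E_\theta\bar\theta=\E_\theta[\bar\theta\bm s]$, by the proof of Lemma \ref{l:model}(a) applied to $N$ paths. Let $p$ be the squared-sine density on $\Theta_0$. It vanishes at the endpoints, and $\int p'^2/p=4\pi^2|\Theta_0|^{-2}$. Integration by parts gives $\int\E_\theta[(\bar\theta-\theta)(\bm s+p'/p)]\,p\,d\theta=1$. By Cauchy--Schwarz,
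\begin{equation}\label{eq:vt}
\sup_{\Theta_0}\E_\theta(\bar\theta-\theta)^2\ge\Big(\sup_{\Theta_0}\mathbf I+4\pi^2|\Theta_0|^{-2}\Big)^{-1}.
\end{equation}
Together with \eqref{eq:total}, this proves (i).

\textbf{Part (ii).}
Let $\theta$ be the true value and $G(\vartheta)=\E_{\theta,\nu}\widehat G(\vartheta)$. By \eqref{eq:mart}, $G(\theta)=0$. Lemma \ref{l:noise} gives
\begin{equation}\label{eq:Dmom}
\sqrt{a_{n,l}}\,\|\partial_\vartheta^k\widehat D_l(\vartheta)\|_p\le C_p2^l,\qquad k\le2.
\end{equation}
Apply the Marcinkiewicz--Zygmund inequality to each coordinate of $\widehat G-G$ and to its first two derivatives. Then use $\sup|f|\le|f(0)|+\int_0^1|f'|$ and sum over $l$. This yields
\[
\|R\|_p\le C_pN^{-1/2},\qquad\text{where }R=\sup_\Theta\big(\|\widehat G-G\|_{\ell^2}+\|\widehat G'-G'\|_{\ell^2}\big).
\]
The triples $(\phi,I,I')$ of Lemma \ref{l:ident} occur in our enumeration, so
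\begin{equation}\label{eq:signal}
\|G(\vartheta)\|_{\ell^2}\ge c\min\{1,\Lambda_n(I),\Lambda_n(I')\}^{1/2}|\vartheta-\theta|.
\end{equation}
By the definition of $\widetilde\theta$, we also have $\|G(\widetilde\theta)\|_{\ell^2}\le\|\widehat G(\theta)\|_{\ell^2}+R\le2R$. This proves (ii).

\textbf{Part (iii).}
Take $I_0$ from Assumption \ref{a:spread}. For large $n$, \eqref{eq:signal} gives $\|G'(\theta)\|_{\ell^2}\ge c\sqrt{a_n}$. Since $a_{n,l}\le a_n$, the derivatives $G'$ and $G''$ are bounded by $C\sqrt{a_n}$. By (ii), $\widetilde\theta-\theta=O_\P((Na_n)^{-1/2})$. Therefore $\widehat G'=G'(\theta)+O_\P(N^{-1/2})$ uniformly between $\theta$ and $\widetilde\theta$.

With probability tending to one, $\widetilde\theta$ is interior, and then
\[
0=\langle\widehat G'(\widetilde\theta),\widehat G(\widetilde\theta)\rangle
=\langle G'(\theta),\widehat G(\theta)\rangle+\|G'(\theta)\|_{\ell^2}^2(\widetilde\theta-\theta)+O_\P(N^{-1}).
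\]
It follows that
\[
\widetilde\theta-\theta=\frac1N\sum_i\chi^i+O_\P\Big(\frac1{Na_n}\Big),\qquad
\chi^i=-\frac{\langle G'(\theta),\widehat G^i(\theta)\rangle}{\|G'(\theta)\|_{\ell^2}^2}.
\]
The $\chi^i$ are i.i.d.\ and centered, and $\|\chi\|_4\le Ca_n^{-1/2}$ by \eqref{eq:Dmom}. Differentiating the identity $\E_\theta\widehat G^i(\theta)=0$ gives $\E_\theta[\chi S]=1$. By Cauchy--Schwarz and Lemma \ref{l:contract}(a),
\[
1\le\cI_n^*(\theta)\,\E\chi^2\le a_n\Sigma(\theta)\,\E\chi^2.
\]
So $\omega_n=a_n\E\chi^2$ is bounded away from $0$ and $\infty$, and Lyapunov's theorem proves (iii).
\end{proof}

The properties of $\chi$ do not require $\theta$ to be interior. Under Assumption \ref{a:spread} we have thus also shown that, for large $n$,
\begin{equation}\label{eq:order}
ca_n\le\cI_n^*(\theta)\le Ca_n\qquad\text{for all }\theta\in\Theta.
\end{equation}

\subsection{Negligible privacy}

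\begin{proof}[Proof of Theorem \ref{t:negl}]
The hypothesis implies $m\to\infty$. All bounds below are uniform in the true value $\theta$.

\textbf{Step 1: approximation of the score.}
Define $\Psi$ as in \eqref{eq:est2}, with $A$ in place of $\widehat A$. The windows are disjoint, so $\E[\widehat\Psi\mid X]=\Psi$. By \eqref{eq:mart}, $\E_\theta\widehat\Psi(\theta)=0$. By Lemma \ref{l:noise}, each difference $\widehat A-A$ has $C^2$ norm $O(m^{-3})$ in every $L^p$. The $C^2$ norm of $A$ is $O(1)$ for the window $I_k^0$ and $O(m)$ for the other two. Hence
\begin{equation}\label{eq:Psi}
\big\|\,\|\widehat\Psi\|_{C^2}\big\|_p\le C_pm^2,\qquad\|\widehat\Psi(\theta)-\Psi(\theta)\|_2\le C/m.
\end{equation}
We use the standard bounds $\|X_t\|_p\le C_p$ and $\|X_t-X_s\|_p\le C_p|t-s|^{1/2}$. Since $|\phi_0(x)-x|\le|x|^3/m^2$, we have $\|\phi_0(X_t)-X_t\|_2\le Cm^{-2}$. For $s\in I_k^1$ and $t\in I_k^2$,
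\[
X_t-\E[X_t\mid\cF_s]=\int_s^t\sigma(X_u)\,dW_u+\int_s^t\big(b(\theta,X_u)-\E[b(\theta,X_u)\mid\cF_s]\big)\,du.
\]
The last integral is $O(m^{-3/2})$ in $L^2$, because $b$ is Lipschitz. The first differs from $\zeta_k=\int_{s_k}^{s_{k+1}}\sigma(X_u)\,dW_u$ by $O(\eta^{1/2})=O(m^{-3/2})$ in $L^2$. Put $f=\dot b(\theta,\cdot)/\sigma^2$, which is bounded and $1/2$-H\"older by Lemma \ref{l:model}(c). We obtain
\[
\|A_{0,I_k^2}(\theta)-A_{0,I_k^1}(\theta)-\zeta_k\|_2\le Cm^{-3/2},\qquad
\|A_{0,I_k^0}(\theta)-f(X_{s_k})\|_4\le Cm^{-3/4}.
\]
As $\|\zeta_k\|_4\le Cm^{-1/2}$, summing over $k$ gives $\|\Psi(\theta)-\sum_kf(X_{s_k})\zeta_k\|_2\le Cm^{-1/4}$. By It\^o's isometry, $\|\sum_kf(X_{s_k})\zeta_k-S\|_2\le Cm^{-1/4}$. Thus
\begin{equation}\label{eq:score}
\|\widehat\Psi(\theta)-S\|_2\le Cm^{-1/4}.
\end{equation}
Differentiating $\E_\theta\widehat\Psi(\theta)=0$ now gives
\[
\Sigma_N:=-\E_\theta\widehat\Psi'(\theta)=\E_\theta[\widehat\Psi(\theta)S]\to\Sigma(\theta).
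\]

\textbf{Step 2: expansion of the estimator.}
Let $R=|\overline\Psi{}'(\theta)+\Sigma_N|+\|\overline\Psi\|_{C^2}|\widetilde\theta-\theta|$. By \eqref{eq:Psi} and Theorem \ref{t:rate}(ii),
\[
\|R\|_4+\|\overline\Psi(\theta)\|_4+\|\widetilde\theta-\theta\|_4\le Cm^2N^{-1/2}.
\]
Between $\theta$ and $\widetilde\theta$, the function $-\overline\Psi{}'$ stays within $R$ of $\Sigma_N$. So does the denominator in \eqref{eq:est2}, once $\Sigma_N\ge1/m$. This denominator is at least $1/m$, so the mean value theorem gives
\[
\big|\widehat\theta-\theta-\overline\Psi(\theta)/\Sigma_N\big|\le CmR\big(|\overline\Psi(\theta)|+|\widetilde\theta-\theta|\big).
\]
The right side has $L^2$ norm at most $Cm^5/N=o(N^{-1/2})$, since $m\le\log N$. The variables $\widehat\Psi^i(\theta)-S^i$ are independent and centered. By \eqref{eq:score},
\[
\sqrt N(\widehat\theta-\theta)=\frac1{\Sigma(\theta)\sqrt N}\sum_{i=1}^NS^i+o_{L^2}(1).
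\]
Both claims follow.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:equal} and \ref{c:eff}]
Take $I,I'$ from Theorem \ref{t:rate}(ii). For equal levels and $n\ge n_0$, the masses $\Lambda_n(I)$ and $\Lambda_n(I')$ are of order $\lambda_n$. The rate then follows from Theorem \ref{t:rate}(i)--(ii) and $|\widetilde\theta-\theta|\le1$.

If $n\alpha^2\to\infty$, Theorem \ref{t:negl} applies. If $n\alpha^2\le K$ along a subsequence, then $\kappa_n=1-\cosh(\alpha/2)^{-2n}\le1-e^{-K/4}$. Applying Theorem \ref{t:rate}(i) on arbitrarily short intervals, we see that the normalized risk has lower limit at least $(1-e^{-K/4})^{-1}>1$ along this subsequence.

For Corollary \ref{c:eff}, the lower bound follows from $\lambda_n\le\alpha_{\rm eff}^2/4$. For the upper bound, choose one date in $I$ and one in $I'$.
\end{proof}

\subsection{Exact constants}

Theorem \ref{t:exact} rests on two propositions, which we prove after deducing the theorem.

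\begin{prop}[Significant privacy]\label{p:S}
In regime (S), $\mathbf I(\theta)\le N\lambda_n(J(\theta)+o(1))$ uniformly in $\theta$ and in the interactive protocol. Moreover, the statistic \eqref{eq:sign} satisfies, uniformly in $\vartheta$,
\begin{equation}\label{eq:good}
\E_\vartheta\psi_\vartheta=0,\qquad\|\psi_\vartheta\|_{L^8(\P_\vartheta)}\le C\sqrt{r_n},\qquad
\frac{\beta_\vartheta}{r_n}\to J(\vartheta),\qquad\frac{\E_\vartheta\psi_\vartheta^2}{r_n}\to J(\vartheta).
\end{equation}
\end{prop}

\begin{prop}[Threshold]\label{p:T}
In regime (T), $\cI_n^*(\theta)\to J(\theta)$ for every $\theta$. The supremum over single-date mechanisms has the same limit.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:exact}]
\textbf{Step 1: stability in the parameter.}
Fix a mechanism and a statistic $\psi=\psi(Z)$ with $\|\psi\|_{L^8(\P_\vartheta)}\le C\sqrt{r_n}$. By Lemma \ref{l:model}(a),
\[
\partial_\theta^2\E_\theta\psi=\E_\theta\big[\psi\,\E_\theta[S^{(2)}\mid Z]\big],\qquad\partial_\theta\E_\theta\psi^2=\E_\theta[\psi^2S].
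\]
Lemmas \ref{l:model}(a) and \ref{l:contract}(a) then give, for every $\theta$,
\begin{equation}\label{eq:stab}
\|\psi\|_{L^4(\P_\theta)}\le C\sqrt{r_n},\qquad|\partial_\theta^2\E_\theta\psi|+|\partial_\theta\E_\theta\psi^2|\le Cr_n.
\end{equation}
By Lemma \ref{l:contract}(b), this applies to $\psi=\E_\vartheta[S\mid Z]$. With this choice, \eqref{eq:var} yields
\begin{equation}\label{eq:lip}
\cI_\theta(Z)\ge2\partial_\theta\E_\theta\psi-\E_\theta\psi^2\ge\cI_\vartheta(Z)-Cr_n|\theta-\vartheta|.
\end{equation}
So the supremum of $\cI_\theta(Z)/r_n$ over any class of mechanisms is $C$-Lipschitz in $\theta$.

\textbf{Step 2: parts (i) and (ii).}
In regime (S), pointwise convergence in (i) follows from Proposition \ref{p:S} and \eqref{eq:var}. In regime (T) it is Proposition \ref{p:T}. In regime (N) it follows from \eqref{eq:score}, \eqref{eq:var} and $\cI_n^*\le\Sigma$. In each case the lower bound uses single-date mechanisms. By Step 1 the convergence is uniform and $J$ is Lipschitz. By \eqref{eq:order}, $J$ is positive.

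In a sequential protocol, $\E[S^i\mid\cG]=\E[S^i\mid Z^1,\dots,Z^i]$. Given $Z^1,\dots,Z^{i-1}$, the path $X^i$ has its original law and $Z^i$ is the output of a mechanism. The equality in \eqref{eq:total} therefore gives $\mathbf I\le N\cI_n^*=Nr_n(J+o(1))$. For interactive protocols, the bound $\mathbf I\le Nr_n(J+o(1))$ holds by Proposition \ref{p:S} in regime (S) and by \eqref{eq:total} in regime (N). Apply \eqref{eq:vt} on a subinterval of $\Theta_0$, use $Nr_n\to\infty$, and then let the length of the subinterval tend to zero. This proves (ii).

\textbf{Step 3: parts (iii) and (iv).}
The relations \eqref{eq:good} also hold in regimes (T) and (N), by part (i) and Lemma \ref{l:contract}(b). We have $N_1=o(N)$, and Theorem \ref{t:rate}(ii) gives
\begin{equation}\label{eq:pilot}
\E_\theta|\vartheta-\theta|^4\le C(Nr_n)^{-3/2}=o\big((Nr_n)^{-1}\big).
\end{equation}
Condition on the first round. By \eqref{eq:stab}, $\E_\theta\psi_\vartheta=\beta_\vartheta(\theta-\vartheta)+O(r_n|\theta-\vartheta|^2)$. Hence
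\[
\check\theta-\theta=\frac1{(N-N_1)\beta_\vartheta}\sum_{i>N_1}\big(\psi_\vartheta(Z^i)-\E_\theta\psi_\vartheta\big)+O(|\theta-\vartheta|^2).
\]
By \eqref{eq:pilot}, the remainder is $o((Nr_n)^{-1/2})$ in $L^2$. By \eqref{eq:good} and \eqref{eq:stab}, the main term has conditional variance
\[
\frac{1+o(1)+O(|\theta-\vartheta|)}{Nr_nJ(\theta)},
\]
uniformly in $\theta$ and $\vartheta$. Its summands are conditionally i.i.d., with fourth moment $O(r_n^2)$. Taking expectations gives the limit of the risk, and Lyapunov's theorem, applied conditionally, gives the limit law. This proves (iii).

For (iv), fix $\theta_0\in\Theta_0$ and let the second group use $Q^{\theta_0}$. The protocol is then non-interactive. Project $\vartheta$ onto $\Theta_0$, and take $\psi_\vartheta=\E_\vartheta[S\mid Z]$ for this mechanism. By \eqref{eq:lip},
\[
\beta_\vartheta=\E_\vartheta\psi_\vartheta^2=r_n\big(J(\vartheta)+O(|\Theta_0|)+o(1)\big).
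\]
The preceding computation applies with an additional relative error $O(|\Theta_0|)$.
\end{proof}

\subsubsection{Proof of Proposition \ref{p:S}}

We first check that $d_\theta(t)$ is jointly continuous. We have $d_\theta(t)=\sup_{|f|\le1}\E[S_tf(X_t)]\le C\sqrt t$. For $s<t$ and $|f|\le1$,
\[
\big|\E[S_tf(X_t)]-\E[S_sP^\theta_{t-s}f(X_s)]\big|\le C\sqrt{t-s}.
\]
By Lemma \ref{l:model}(b), the second expectation is continuous in $t>s$, uniformly in $f$. Taking $s$ arbitrarily close to a given positive time shows that $d_\theta$ is continuous there. By Lemma \ref{l:model}(a) with $k=2$, $d_\theta(t)$ is Lipschitz in $\theta$, uniformly in $t$. This gives joint continuity. Consequently $\lambda_n^{-1}\int d_\theta^2\,d\Lambda_n\to J(\theta)$ uniformly.

By the Markov property, $\E[S_{t_{j-1}}\mid\xi_j]=\E[S_{t_{j-1}}\mid X_{t_{j-1}}]$. Also $\E[S-S_{t_j}\mid\xi_j]=0$. Hence
\[
\E\big|\E[S\mid\xi_j]\big|\le d_\theta(t_{j-1})+C\sqrt{\Delta_n}=d_\theta(t_j)+o(1),
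\]
uniformly in $j$ and $\theta$. Since $\kappa_n\to0$ and $\max_j\tau_j\to0$, the bound on $\mathbf I$ follows from \eqref{eq:total} and Lemma \ref{l:contract}(c).

For the mechanism \eqref{eq:sign}, $\E_\vartheta[SZ_j]=\tau_jd_\vartheta(t_j)$, so $\beta_\vartheta=\int d_\vartheta^2\,d\Lambda_n$. Given $X$, the statistic $\psi_\vartheta$ is a sum of independent terms bounded by $C\tau_j$. Its conditional mean is $O(\lambda_n)$ and its conditional variance is $\sum_j\tau_j^2(1-\tau_j^2)d_\vartheta(t_j)^2$. Thus $\E_\vartheta\psi_\vartheta^2=\beta_\vartheta+O(\lambda_n^2)$, and Hoeffding's inequality gives the $L^8$ bound. \qed

\subsubsection{Proof of Proposition \ref{p:T}}

Fix $\theta$. Conditional expectation is a contraction in $L^2$. By approximation and scaling, it therefore suffices to prove the statement with $S$ replaced by a path functional $F$ with $|F|\le1$. Write
\begin{equation}\label{eq:sI}
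\sI(Z)=\E\big[\E[F\mid Z]^2\big]=\sup_{|\psi|\le1}\E\big[2F\psi(Z)-\psi(Z)^2\big].
\end{equation}
By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
|\sI(Z)-\sI(Z')|^2\le C\,\mathrm{KL}\big(\mathrm{law}(X,Z)\,\|\,\mathrm{law}(X,Z')\big).
\end{equation}
Since $\Lambda$ is atomless, $\max_j\tau_j\to0$. We may thus assume $e^{\alpha_j}-1\le3\tau_j$.

\textbf{Step 1: the lower bound.}
The divergence between the laws of $(X,Y^h)$ and $(X,Y^{h'})$ is $\frac12\E\int(h-h')^2(t,X_t)\,\Lambda(dt)$. By \eqref{eq:pinsker}, it is enough to consider continuous $h$. Release $Z_j\in\{-1,1\}$ with $\E[Z_j\mid X]=\tau_jh(t_j,X_{t_j})$. This is a single-date mechanism. By Lindeberg's theorem, given $X$, the finite-dimensional laws of $t\mapsto\sum_{t_j\le t}\tau_jZ_j$ converge to those of $Y^h$. In formula \eqref{eq:sI} for $Y^h$, we may restrict $\psi$ to continuous functions of finitely many coordinates. Hence $\liminf\sI(Z)\ge\sI(Y^h)$.

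It remains to show that $\limsup\sI(Z)\le\sup_h\sI(Y^h)$ for an arbitrary sequence of mechanisms. We pass to a subsequence along which the upper limit is attained.

\textbf{Step 2: reduction to a finite alphabet.}
Let $q_j$ be the law of $Z_j$, and write $Q_j(dz\mid\xi)=(1+\eta_j(z,\xi))\,q_j(dz)$. Then $|\eta_j|\le3\tau_j$ and $\int\eta_j(z,\xi)\,q_j(dz)=0$. Fix $M$, let $V_t=[X_t]_M$, and define
\[
\bar\eta_j(z,v)=\E[\eta_j(z,\xi_j)\mid V_{t_{j-1}}=v],\qquad\bar Q_j(dz\mid v)=(1+\bar\eta_j(z,v))\,q_j(dz),
\]
with $\bar\eta_j(\cdot,v)=0$ if $v$ has probability zero. Each $\bar Q_j(\cdot\mid v)$ is a mixture of the laws $Q_j(\cdot\mid\xi)$, so $\bar Q_j$ is $\alpha_j$-private. Let $\bar Z$ be the output when each $\bar Q_j$ is applied to $V_{t_{j-1}}$.

Put $u_j=\eta_j(\cdot,\xi_j)$ and $\bar u_j=\bar\eta_j(\cdot,V_{t_{j-1}})$, viewed as random elements of $L^2(q_j)$. For $H\in\{1,F\}$ let
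\[
p_H(z)=\E\Big[H\prod_j(1+u_j(z_j))\Big],\qquad\bar p_H(z)=\E\Big[H\prod_j(1+\bar u_j(z_j))\Big].
\]
With $q=\bigotimes_jq_j$, formula \eqref{eq:sI} gives
\[
|\sI(Z)-\sI(\bar Z)|\le2\|p_F-\bar p_F\|_{L^2(q)}+\|p_1-\bar p_1\|_{L^2(q)}.
\]
Let primes refer to an independent copy of $X$, and put $\Pi(u,w)=\prod_j(1+\langle u_j,w_j\rangle)$. By Fubini's theorem,
\[
\|p_H-\bar p_H\|_{L^2(q)}^2=\E\Big[HH'\big(\Pi(u,u')-\Pi(\bar u,u')-\Pi(u,\bar u')+\Pi(\bar u,\bar u')\big)\Big].
\]
The inner products are bounded by $9\tau_j^2$, and $\sum_j\tau_j^4\to0$. So each product equals the exponential of the corresponding sum, up to a uniform $o(1)$. For $w\in\{u',\bar u'\}$, it follows that
\[
|\Pi(u,w)-\Pi(\bar u,w)|\le e^{9\lambda_n}\Big|\sum_j\langle u_j-\bar u_j,w_j\rangle\Big|+o(1).
\]
Condition on the copy and apply Lemma \ref{l:average} with $f_j(\xi)=\langle\eta_j(\cdot,\xi),w_j\rangle/(9\tau_j^2)$, taking $f_j=0$ if $\tau_j=0$. We obtain
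\begin{equation}\label{eq:err1}
\limsup_n|\sI(Z)-\sI(\bar Z)|\le C\sqrt{\epsilon_M}.
\end{equation}

\textbf{Step 3: reduction to finitely many dates.}
Cut $(0,T]$ into $K$ intervals $I_k=((k-1)T/K,kT/K]$, and write $t^+=kT/K$ for $t\in I_k$. Let $\widetilde Z$ be the output when each $\bar Q_j$ is applied to $V_{t_j^+}$. The divergence between two laws $\bar Q_j(\cdot\mid v)$ is at most their $\chi^2$ divergence, hence at most $9\tau_j^2$. By \eqref{eq:pinsker},
\begin{equation}\label{eq:err2}
\limsup_n|\sI(\bar Z)-\sI(\widetilde Z)|\le C\sqrt{\epsilon_{M,K}},
\end{equation}
where
\[
\epsilon_{M,K}=\limsup_n\sum_j\tau_j^2\,\P(V_{t_{j-1}}\ne V_{t_j^+})+\int\P(V_t\ne V_{t^+})\,\Lambda(dt).
\]
For $t>0$ the law of $X_t$ has no atoms. Hence $V$ is uniformly continuous in probability on each $[\rho,T]$ with $\rho>0$. As $\Lambda(\{0\})=0$, it follows that $\epsilon_{M,K}\to0$ when $K\to\infty$ with $M$ fixed.

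\textbf{Step 4: the Gaussian limit.}
Fix $M$, $K$ and a letter $v^\circ$ of the alphabet. We now take $q_j^\circ=\bar Q_j(\cdot\mid v^\circ)$ as reference measure, and write $\bar Q_j(dz\mid v)=(1+y_j(z,v))\,q_j^\circ(dz)$. For almost every $z$, the numbers $1+y_j(z,v)$ lie in an interval $[c_0,c_0e^{\alpha_j}]$ with $c_0\le1$, and $y_j(z,v^\circ)=0$. Therefore
\[
y_j(z,\cdot)=\frac{\tau_j}{1-\tau_j}\big(h-h(v^\circ)\big)
\]
for some function $h$ on the alphabet, depending on $j$ and $z$, with $|h|\le1$.

Let $\mathcal C$ be the convex hull of the matrices $(h-h(v^\circ))^{\otimes2}$ with $|h|\le1$. It is compact. Along a further subsequence, for each $k$,
\[
\sum_{t_j\in I_k}\int y_j(z,\cdot)^{\otimes2}\,q_j^\circ(dz)\to\Gamma_k\in\Lambda(I_k)\,\mathcal C.
\]
Every element of $\mathcal C$ is a finite convex combination, and $\Lambda$ is atomless. By cutting $I_k$ into subintervals of suitable masses, we find $h(t,v)\in[-1,1]$, piecewise constant in $t$, such that
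\[
\Gamma_k=\int_{I_k}\big(h(t,\cdot)-h(t,v^\circ)\big)^{\otimes2}\,\Lambda(dt).
\]
Put $\widetilde Y_t=\int_0^th(s,V_{s^+})\,\Lambda(ds)+\widetilde W_{\Lambda([0,t])}$.

Both $\widetilde Z$ and $\widetilde Y$ depend on the path only through $\bm V=(V_{kT/K})_{1\le k\le K}$. Given $\bm V=\bm v$, the density of $\widetilde Z$ with respect to $q^\circ=\bigotimes_jq_j^\circ$ is
\[
R_n(\bm v)=\prod_k\prod_{t_j\in I_k}\big(1+y_j(z_j,v_k)\big).
\]
Under $q^\circ$ the vectors $y_j(z_j,\cdot)$ are independent, centered and bounded by $3\tau_j$. Expand the logarithm, and apply Lindeberg's theorem to the linear terms and Chebyshev's inequality to the quadratic terms. Jointly in $\bm v$, this gives
\[
R_n(\bm v)\law\exp\sum_k\Big(\mathsf g_k(v_k)-\tfrac12\Gamma_k(v_k,v_k)\Big),
\]
where the $\mathsf g_k\sim\cN(0,\Gamma_k)$ are independent. By the Cameron--Martin formula, the limit has the joint law of the corresponding likelihood ratios of $\widetilde Y$ under $\bm V=(v^\circ,\dots,v^\circ)$. Now
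\[
\sI(\widetilde Z)=\int\frac{\big(\sum_{\bm v}\E[F\mathbf 1_{\{\bm V=\bm v\}}]R_n(\bm v)\big)^2}{\sum_{\bm v}\P(\bm V=\bm v)R_n(\bm v)}\,dq^\circ,
\]
and the analogous formula holds for $\widetilde Y$. The integrand is a continuous function of $(R_n(\bm v))_{\bm v}$ with linear growth, and $\int R_n(\bm v)^2dq^\circ\le e^{9\lambda_n}$. By uniform integrability, $\sI(\widetilde Z)\to\sI(\widetilde Y)$.

Finally, let $h'(t,x)=h(t,[x]_M)$. By \eqref{eq:pinsker}, $\sI(\widetilde Y)\le\sI(Y^{h'})+C\sqrt{\epsilon_{M,K}}$. With \eqref{eq:err1} and \eqref{eq:err2}, this gives
\[
\limsup_n\sI(Z)\le\sup_h\sI(Y^h)+C\sqrt{\epsilon_M}+C\sqrt{\epsilon_{M,K}},
\]
where $C$ does not depend on $M$ or $K$. Let $K\to\infty$ and then $M\to\infty$. \qed

\section{Proof of preliminary results}\label{s:tools}

\subsection{Proof of Lemma \ref{l:model}}

By Girsanov's theorem,
\[
\frac{d\P_\theta}{d\P_\vartheta}=\exp\Big(\int_0^Tu_\theta(X_t)\,dW_t-\frac12\int_0^Tu_\theta(X_t)^2dt\Big),\qquad u_\theta=\frac{b(\theta,\cdot)-b(\vartheta,\cdot)}\sigma,
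\]
where $W$ is the driving Brownian motion under $\P_\vartheta$. The same formula holds for the joint law with the messages, because the kernels do not depend on the true parameter. The function $u_\theta$ and all its $\theta$-derivatives are bounded. Hence the density is smooth in $\theta$ in every $L^p(\P_\vartheta)$, with derivatives bounded uniformly in $\theta,\vartheta,\nu$. Taking the $k$-th derivative at $\theta=\vartheta$ defines $S^{(k)}$, and the comparison of norms follows from Cauchy--Schwarz. This proves (a).

A regular one-dimensional diffusion has a positive transition density with respect to its speed measure, jointly continuous in time $t>0$ and the two space variables \cite[Section 4.11]{IM}. Here the speed measure has a positive continuous Lebesgue density, and there is no explosion. Scheff\'e's lemma gives (b).

For (c), compare $\dot b$ with a difference quotient of step $0<u\le1/2$. This gives $|\dot b(\theta,x)-\dot b(\theta,y)|\le C(|x-y|/u+u)$. Optimize in $u$, and use the boundedness of $\dot b$ for large $|x-y|$. \qed

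\subsection{Proof of Lemma \ref{l:ident}}

Replacing $\cV$ by its closure, we may assume that it is weakly compact. Let $\mathcal A_\theta$ be the generator. For $\phi\in\Phi$, define
\[
K_\phi(\theta,u,x)=\int_0^1\E_{\theta,\delta_x}\big[\dot b(\theta,X_{ru})\phi'(X_{ru})+S_u\,\mathcal A_\theta\phi(X_{ru})\big]\,dr.
\]
By Lemma \ref{l:model}(a) and It\^o's formula,
\[
\partial_\theta P_u^\theta\phi(x)=\E_{\theta,\delta_x}[\phi(X_u)S_u]=uK_\phi(\theta,u,x).
\]
When all solutions are driven by one Brownian motion, $(X_u,S_u)$ is $L^2$-continuous in $(\theta,u,x)$. So $K_\phi$ is bounded and continuous on $\Theta\times[0,T]\times\R$, and $K_\phi(\theta,0,x)=\dot b(\theta,x)\phi'(x)$. For $s\le t$ we have
\begin{equation}\label{eq:H}
\E_{\theta,\nu}\big[\phi(X_t)-P_{t-s}^\vartheta\phi(X_s)\big]=(\theta-\vartheta)(t-s)H_\phi(\theta,\vartheta,\nu,s,t),
\end{equation}
where
\[
H_\phi=\int_0^1\E_{\theta,\nu}K_\phi\big(\vartheta+r(\theta-\vartheta),\,t-s,\,X_s\big)\,dr.
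\]
The law of $X_s$ is weakly continuous in $(\theta,\nu,s)$. Hence $H_\phi$ is continuous on the compact set $\Theta^2\times\cV\times\{0\le s\le t\le T\}$.

Fix $s_0$ in the interior of $I_0$, and fix $(\theta,\vartheta,\nu)$. Then
\[
H_\phi(\theta,\vartheta,\nu,s_0,s_0)=\int\phi'\,\bar b\,d\mu_{s_0},\qquad\bar b=\int_0^1\dot b(\vartheta+r(\theta-\vartheta),\cdot)\,dr.
\]
The function $\bar b$ is bounded and continuous. By Assumption \ref{a:id} it is not identically zero, whether or not $\theta=\vartheta$. So $\bar b\mu_{s_0}$ is a nonzero finite signed measure.

Suppose that $\int\phi'\bar b\,d\mu_{s_0}=0$ for every $\phi\in\Phi$. Then, for each rational $r>0$, the smooth function $q\mapsto\int\varphi((x-q)/r)\bar b(x)\,\mu_{s_0}(dx)$ is constant. It tends to zero at infinity, so it vanishes. Dividing by $r$ and letting $r\to0$ gives $\bar b\mu_{s_0}=0$, a contradiction.

By compactness, there are a finite set $\Phi_0$ and $c>0$ such that $\max_{\Phi_0}|H_\phi(\theta,\vartheta,\nu,s_0,s_0)|\ge2c$ for all $(\theta,\vartheta,\nu)$. By uniform continuity, there is a neighbourhood of $s_0$ in which moving $s$ and $t$ changes these functions by at most $c$. Choose $I$ and $I'$ in this neighbourhood. For each $(\theta,\vartheta,\nu)$, some $H_\phi$ with $\phi\in\Phi_0$ then has constant sign and modulus at least $c$ on $I\times I'$. On this set $t-s$ is bounded below, so integrating \eqref{eq:H} proves the lemma. \qed

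\subsection{Proof of Lemma \ref{l:noise}}

Each $e_u''$ is Lipschitz, and the derivatives of $e_u$ of order at most three are bounded by one. Differentiating Taylor's formula shows that $\E[\partial_\theta^k\widehat g_{l,j}(\theta)\mid X]=\partial_\theta^kg_{l,j}(\theta,X_{t_j})$ for $k\le3$. Given $X$, the variable $\partial_\theta^k(\widehat A_{l,I}-A_{l,I})(\theta)$ is therefore a sum over $t_j\in I$ of independent centered terms bounded by $C2^lB_l\tau_j/\Lambda_n(I)$. By Hoeffding's inequality, its $L^p$ norm is at most $C_p2^lB_l\Lambda_n(I)^{-1/2}$. We conclude with
\[
\|f\|_{C^2}\le C\Big(\sum_{k\le2}|f^{(k)}(0)|+\int_0^1|f'''|\Big).\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{l:contract}}

The output laws of a private kernel are mutually equivalent, so they have jointly measurable positive densities with respect to one of them. By Bayes' formula and induction, the paths are independent given $\cG_r$, and a message changes only the conditional law of the path it comes from. This proves the first assertion.

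Suppose that message $r$ comes from $\xi_j^i$. Let $\Pi$ and $\Pi'$ be the conditional laws of $X^i$ given $\cG_{r-1}$ and $\cG_r$. Then $w=d\Pi'/d\Pi$ is a function of $\xi_j^i$. By privacy and Fubini's theorem, it almost surely takes its values, $\Pi$-almost everywhere, in an interval $[c_0,c_0e^{\alpha_j}]$ with $c_0\le1$.

\textbf{Part (a).}
A variable with mean one and values in $[y,ye^{\alpha}]$ has variance at most $(1-y)(ye^\alpha-1)\le\sinh^2(\alpha/2)$. Apply this to $1/w$ under $\Pi'$. Since $\Pi F-\Pi'F=\operatorname{Cov}_{\Pi'}(F,1/w)$, we get
\begin{equation}\label{eq:incr}
(M_r-M_{r-1})^2\le\sinh^2(\alpha_j/2)\Var(F\mid\cG_r)=\frac{\tau_j^2}{1-\tau_j^2}\Var(F\mid\cG_r).
\end{equation}
The expectation of the left side is $\E\Var(F\mid\cG_{r-1})-\E\Var(F\mid\cG_r)$. Hence
\[
\E\Var(F\mid\cG_r)\ge(1-\tau_j^2)\,\E\Var(F\mid\cG_{r-1}).
\]
Iterating over the messages of individual $i$ gives (a).

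\textbf{Part (b).}
If $\lambda_n>1/2$, use Jensen's inequality. Otherwise \eqref{eq:incr} gives $\|M_r-M_{r-1}\|_p^2\le2\tau_j^2\|F\|_p^2$, and the inequalities of Burkholder and Minkowski yield (b).

\textbf{Part (c).}
The function $w$ stays within $(e^{\alpha_j}-1)/2=\tau_j/(1-\tau_j)$ of a constant. Since $M_r-M_{r-1}=\operatorname{Cov}_\Pi(F,w)$ and $w$ is a function of $\xi_j^i$,
\[
|M_r-M_{r-1}|\le\frac{\tau_j}{1-\tau_j}\,D,\qquad D=\E\Big[\big|\E[F\mid\xi_j^i,\cG_{r-1}]-M_{r-1}\big|\ \Big|\ \cG_{r-1}\Big].
\]
With $f=\E[F\mid\xi_j^i]$, the triangle inequality gives
\[
\|D\|_2\le\big\|\E[F\mid\xi_j^i,\cG_{r-1}]-f\big\|_2+\big\|\E[\,|f|\mid\cG_{r-1}]\big\|_2+\|M_{r-1}\|_2.
\]
We apply (a) to each term. The paths remain independent given $\xi_j^i$, so (a) under this conditional law bounds the first term by $\sqrt{\kappa_n}\|F\|_2$. Applied to $|f|-\E|f|$, it bounds the second by $\E|f|+\sqrt{\kappa_n}\|F\|_2$. The third is at most $\sqrt{\kappa_n}\|F\|_2$. Summing the second moments of the increments of $M$ gives (c). \qed

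\subsection{Proof of Lemma \ref{l:average}}

For $s<t$, let
\[
\delta_M(s,t)=\sup_{|g|\le1}\E\big|\E[g(X_s)\mid X_t]-\E[g(X_s)\mid V_t]\big|.
\]
We first show that, for each $\rho>0$,
\begin{equation}\label{eq:delta}
\sup_{t-s\ge\rho}\delta_M(s,t)\to0\qquad\text{as }M\to\infty.
\end{equation}
Let $k(x,\cdot)$ be the density of $P^\theta_{t-s}(x,\cdot)$ with respect to $\mu_t$. Then $\E[g(X_s)\mid X_t]=\int g(x)k(x,X_t)\,\mu_s(dx)$. Put
\[
\varrho_M(s,t,x)=\inf_f\E|k(x,X_t)-f(V_t)|=\inf_f\big\|P^\theta_{t-s}(x,\cdot)-f([\cdot]_M)\,\mu_t\big\|\le1,
\]
where $f$ ranges over the functions on the finite alphabet. Conditional expectation given $V_t$ attains this infimum up to a factor two. Hence
\[
\delta_M(s,t)\le2\int\varrho_M(s,t,x)\,\mu_s(dx).
\]
The partitions defined by $[\cdot]_M$ are nested and generate the Borel sets, so $\varrho_M$ decreases to zero pointwise. By Lemma \ref{l:model}(b), $\varrho_M$ is an infimum of continuous functions on $\{t-s\ge\rho\}\times\R$, hence upper semicontinuous. By Dini's theorem, the convergence is uniform on compact sets. The family $(\mu_s)_{s\le T}$ is tight, and \eqref{eq:delta} follows.

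Now let $\zeta_j=f_j(\xi_j)-\E[f_j(\xi_j)\mid V_{t_{j-1}}]$, so that $|\zeta_j|\le2$. Suppose that $s=t_l$ and $t=t_{j-1}$ satisfy $t-s\ge\rho$, and put $g(X_s)=\E[\zeta_l\mid X_s]$. Using the Markov property at $s$ and at $t$, and then $\E[\zeta_j\mid V_t]=0$, we find
\[
\E[\zeta_l\zeta_j]=\E\big[\big(\E[g(X_s)\mid X_t]-\E[g(X_s)\mid V_t]\big)\zeta_j\big].
\]
Thus $|\E[\zeta_l\zeta_j]|\le4\delta_M(s,t)$. For large $n$, the pairs not covered by this bound or by its symmetric version satisfy $|t_j-t_l|\le2\rho$. Therefore
\[
\epsilon_M^2\le4\Lambda([0,T])^2\sup_{t-s\ge\rho}\delta_M(s,t)+4(\Lambda\otimes\Lambda)\{|t-s|\le2\rho\}.
\]
Let $M\to\infty$ and then $\rho\to0$. The last term tends to zero because $\Lambda$ is atomless. \qed

\begin{thebibliography}{99}
\small

\bibitem{AGcldp} C. Amorino and A. Gloter. Minimax rate for multivariate data under componentwise local differential privacy constraints. \emph{Ann. Statist.} 53, 2025.

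\bibitem{AGfact} C. Amorino and A. Gloter. Factorization by extremal privacy mechanisms: new insights into efficiency. arXiv:2507.21769, 2025.

\bibitem{AGH} C. Amorino, A. Gloter and H. Halconruy. Evolving privacy: drift parameter estimation for discretely observed i.i.d.\ diffusion processes under LDP. \emph{Stochastic Process. Appl.} 181, 104557, 2025. arXiv:2401.17829.

\bibitem{AZ} S. Asoodeh and H. Zhang. Contraction of locally differentially private mechanisms. \emph{IEEE J. Sel. Areas Inf. Theory} 5, 2024.

\bibitem{BCO} L. P. Barnes, W.-N. Chen and A. \"Ozg\"ur. Fisher information under local differential privacy. \emph{IEEE J. Sel. Areas Inf. Theory} 1, 645--659, 2020.

\bibitem{BS} B. M. Bibby and M. S{\o}rensen. Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1, 17--39, 1995.

\bibitem{DRS} J. Dong, A. Roth and W. J. Su. Gaussian differential privacy. \emph{J. R. Stat. Soc. Ser. B} 84, 3--37, 2022.

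\bibitem{DJW} J. C. Duchi, M. I. Jordan and M. J. Wainwright. Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.} 113, 182--201, 2018.

\bibitem{DR} J. C. Duchi and F. Ruan. The right complexity measure in locally private estimation: it is not the Fisher information. \emph{Ann. Statist.} 52, 1--51, 2024.

\bibitem{GL} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79, 1995.

\bibitem{Guan} V. Guan, J. Janssen, N. Lanzetti, A. Terpin, G. Schiebinger and E. Robeva. Gradient-flow SDEs have unique transient population dynamics. arXiv:2505.21770, 2025.

\bibitem{IR} Y. Issartel and F. Roueff. On the privacy cost for dependent Gaussian data: spectral density estimation under local differential privacy. arXiv:2608.24847, 2026.

\bibitem{IM} K. It\^o and H. P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1965.

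\bibitem{JLMPV} J. Jacod, Y. Li, P. A. Mykland, M. Podolskij and M. Vetter. Microstructure noise in the continuous case: the pre-averaging approach. \emph{Stochastic Process. Appl.} 119, 2249--2276, 2009.

\bibitem{KS} N. P. Kalinin and L. Steinberger. Efficient estimation of a Gaussian mean with local differential privacy. arXiv:2402.04840, 2024.

\bibitem{PW} Y. Polyanskiy and Y. Wu. Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}, Springer, 2017.

\bibitem{St} L. Steinberger. Efficiency in local differential privacy. \emph{Ann. Statist.} 52, 2139--2166, 2024.

\bibitem{Warner} S. L. Warner. Randomized response: a survey technique for eliminating evasive answer bias. \emph{J. Amer. Statist. Assoc.} 60, 63--69, 1965.

\end{thebibliography}

\end{document}
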